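\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\winexp}{\textsc{WIN-EXP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Learning to Bid Without Bounding a Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Podimata and Syrgkanis showed that a bidder who discovers her value only
by winning can still learn to bid at nearly the full information rate. With
action set $B$ and outcome set $O$, their \winexp{} algorithm has regret at most
$2\sqrt{2T|O|\log|B|}$ over $T$ rounds. We give a simpler proof of this theorem,
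for the same algorithm, step size and constant. We differentiate the expected
log-probability of a fixed action with respect to the step size of a single
update, and bound the derivative using $e^{-z}\ge 1-z$. This replaces both the
moment calculations for the utility estimates and the second-order regret
inequality for exponential weights. The guarantees for win-only feedback and for
batch rewards follow in a few more lines.
\end{abstract}

\section{Introduction}

An advertiser in a sponsored search market rarely knows in advance what a click
is worth to her. She finds out by buying one, so information about her value has
a price. She could treat every possible bid as an arm of a bandit, but her regret
would then grow polynomially with the number of bids.

Feng, Podimata and Syrgkanis~\cite{FPS18} showed that this is unnecessary. An
auction has many bids but few \emph{outcomes}, such as a click or no click, and
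the platform reports how likely each outcome would have been under each bid.
Their \winexp{} algorithm uses these reports to make the dependence on the number
of bids logarithmic. In this paper we ask \emph{how little is needed to prove
that guarantee}.

\medskip
\noindent
{\bf Our Contributions.}
We give a direct proof of the main theorem of~\cite{FPS18} (Theorem~4.1 there,
Theorem~\ref{thm:main} here). The original proof treats \winexp{} as a full
information algorithm that is fed noisy utilities. It has three components: the
utility estimates are unbiased up to a shift, their second moments are bounded,
and exponential weights satisfies a regret inequality involving squared
estimates. The last component is itself a potential argument that uses a bound on
the logarithm and a second-order expansion of the exponential.

We instead turn the step size of one update up from $0$ to $\eta$, and watch the
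expected log-probability of the benchmark action. \emph{At step size $0$, its
derivative is exactly the regret of the round. At step size $s$, each outcome has
lowered that derivative by at most $4s$.} Integrating over $s$ and summing over
rounds proves the theorem. No moment of an estimate is computed, no general regret
inequality is needed, and the only analytic inequality is $e^{-z}\ge1-z$, used
once. The proof invokes no outside result.

The contribution is the argument alone. The algorithm and the bounds are those
of~\cite{FPS18}, and the individual ingredients have the precedents listed next.

\medskip
\noindent
{\bf Related Work.}
Two lines of research are relevant: the analysis of partial feedback, and the
study of exponential weights along continuous paths.

\vspace{5pt}
\noindent
\emph{Learning with partial feedback.}
Weed, Perchet and Rigollet~\cite{WPR16} studied bidding with an unknown value in
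second-price auctions, and~\cite{FPS18} generalized their setting. When rewards
depend only on the outcome, \winexp{} is the loss-based form of the EXP4 algorithm
of Auer et al.~\cite{ACFS02}; Eldowa et al.~\cite{ECMR24} give refined bounds for
that case. The simplest analyses we know are the textbook ones for EXP3 and
EXP4~\cite{BC12,LS20}, which have the same three components as the proof
in~\cite{FPS18}. Measuring progress by the log-probability of the benchmark is
standard~\cite{FS99}. A recent compact instance is~\cite[Proposition~A.4]{ZZLM26},
which also passes through squared estimates. Lattimore and
Szepesv\'ari~\cite{LS20b} write the error of one update as a sum over the
learner's possible draws, as we do over outcomes, and bound the terms by a
second-order expansion.

\vspace{5pt}
\noindent
\emph{Continuous time and stability.}
The work closest to our method is that of Sorin~\cite{Sor09} and of Kwon and
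Mertikopoulos~\cite{KM17}. They interpolate exponential weights in continuous time
under full information, and our derivative~\eqref{eq:derivative} is the replicator
equation of that approach. Their comparison of continuous and discrete time uses
bounded payoffs, whereas the estimates of \winexp{} have no uniform bound. We use
instead the one-sided fact that normalizing after a nonnegative loss can only
raise a weight. Multiplicative stability bounds of this kind are familiar from the
analysis of perturbed leaders~\cite{KV05,NB16}. Applied only at the end of the
step, such a bound would double our error term; applied along the path, it gives
the constant of~\cite{FPS18}. Karampatziakis and Langford~\cite{KL11} view an
importance weight as the running time of a gradient flow, in order to design new
updates. We are not aware of an earlier proof that combines these ideas as below.

\section{Bidding with an Unknown Value}\label{sec:auctions}

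A bidder takes part in $T$ auctions, with bids restricted to a finite set $B$. In
round $t$, a bid $b$ wins with probability $x_t(b)$, and a winning bid pays
$p_t(b)\in[0,1]$ for a good of value $v_t\in[0,1]$. Her expected utility is
therefore $u_t(b)=(v_t-p_t(b))\,x_t(b)$. The curves $x_t$ and $p_t$ are disclosed
after she bids, and $v_t$ is disclosed only if she wins. If $b_t$ denotes her bid
in round $t$, her regret is
\[
R(T)=\max_{b^*\in B}\;\E\left[\sum_{t=1}^T\bigl(u_t(b^*)-u_t(b_t)\bigr)\right].
\]
Throughout, logarithms are natural and $\ip{f}{g}=\sum_{b\in B}f(b)g(b)$. We
assume $|B|\ge2$, since otherwise the regret is zero.

\section{Abstraction: Learning from Outcomes}\label{sec:outcomes}

The theorem concerns the following generalization from~\cite{FPS18}, in which
winning and losing are replaced by an arbitrary finite set $O$ of outcomes.

\paragraph{Outcome-Based Feedback.}
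In round $t$, an adversary fixes rewards $r_t(b,o)\in[-1,1]$ and, for each
$b\in B$, a distribution $x_t(b,\cdot)$ on $O$. These may depend on earlier rounds
but not on the learner's current draw. The learner plays $b_t$, an outcome $o_t$
is drawn from $x_t(b_t,\cdot)$, and she collects $r_t(b_t,o_t)$. She is then shown
$o_t$, all of $x_t$, and the function $r_t(\cdot,o_t)$. Regret is defined as above,
with $u_t(b)=\sum_{o}r_t(b,o)\,x_t(b,o)$.

\begin{algorithm}[h]
\begin{algorithmic}
\State Input a step size $\eta>0$, and start from the uniform distribution
$\pi_1$ on $B$
\For{$t=1,\dots,T$}
\State Play $b_t\sim\pi_t$ and receive $o_t$, $x_t$ and $r_t(\cdot,o_t)$
\State Set $q_t(o)=\sum_{b}\pi_t(b)\,x_t(b,o)$ and
$\tilde u_t(b)=(r_t(b,o_t)-1)\,x_t(b,o_t)/q_t(o_t)$
\State Set $\pi_{t+1}(b)\propto\pi_t(b)\exp\{\eta\,\tilde u_t(b)\}$ for all
$b\in B$
\EndFor
\end{algorithmic}
\caption{The \winexp{} algorithm of~\cite{FPS18}}\label{alg:winexp}
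\end{algorithm}

Let $\E_t$ denote expectation given the earlier rounds and the adversary's choices
for round $t$. Under this conditioning, $b_t$ has law $\pi_t$ and $o_t$ has law
$q_t$. Every $\pi_t(b)$ is positive, so an outcome with $q_t(o)=0$ has
$x_t(b,o)=0$ for all $b$. We omit such outcomes from all sums in round $t$.

\paragraph{Bounding the Regret.}
The following lemma says that regret against an action is repaid by an increase in
its log-probability.

\begin{lemma}\label{lem:step}
For every round $t$ and every $b^*\in B$,
\[
\E_t\bigl[\log\pi_{t+1}(b^*)\bigr]-\log\pi_t(b^*)
\;\ge\;\eta\,\E_t\bigl[u_t(b^*)-u_t(b_t)\bigr]-2\eta^2|O|.
\]
\end{lemma}

\begin{proof}
Drop the index $t$ and put $\ell_o(b)=(1-r(b,o))\,x(b,o)$. Since $1-r\in[0,2]$,
\begin{equation}\label{eq:facts}
0\le\ell_o\le2,\qquad \ip{\pi}{\ell_o}\le2q(o),\qquad \sum_o\ell_o=1-u.
\end{equation}
On outcome $o$, an update with step size $s\ge0$ would produce the distribution
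\[
\pi^{o,s}(b)=\frac{\pi(b)\,e^{-s\ell_o(b)/q(o)}}
{\sum_{b'}\pi(b')\,e^{-s\ell_o(b')/q(o)}}.
\]
The denominator is at most $1$ and $e^{-z}\ge1-z$, so
$\pi^{o,s}(b)\ge(1-2s/q(o))\,\pi(b)$. Hence, by~\eqref{eq:facts},
\begin{equation}\label{eq:stable}
\ip{\pi^{o,s}}{\ell_o}\;\ge\;\Bigl(1-\frac{2s}{q(o)}\Bigr)\ip{\pi}{\ell_o}
\;\ge\;\ip{\pi}{\ell_o}-4s.
\end{equation}
Let $F(s)=\sum_o q(o)\log\pi^{o,s}(b^*)$, so that the left side of the lemma is
$F(\eta)-F(0)$. When we differentiate, the factors $q(o)$ cancel, and
\eqref{eq:stable} and~\eqref{eq:facts} give
\begin{equation}\label{eq:derivative}
F'(s)=\sum_o\Bigl(\ip{\pi^{o,s}}{\ell_o}-\ell_o(b^*)\Bigr)
\;\ge\;u(b^*)-\ip{\pi}{u}-4s|O|.
\end{equation}
Integrate over $s\in[0,\eta]$ and note that $\ip{\pi}{u}=\E_t[u_t(b_t)]$.
\end{proof}

\begin{theorem}[Regret of \winexp{} {\cite[Theorem 4.1]{FPS18}}]\label{thm:main}
For every $\eta>0$, Algorithm~\ref{alg:winexp} satisfies
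\[
R(T)\le\frac{\log|B|}{\eta}+2\eta T|O|.
\]
In particular, the step size $\eta=\sqrt{\frac{\log|B|}{2T|O|}}$ gives
$R(T)\le2\sqrt{2T|O|\log|B|}$.
\end{theorem}

\begin{proof}
Take expectations in Lemma~\ref{lem:step} and sum over $t$.\footnote{All these
expectations are finite: $\log\pi_t(b^*)\le0$, and by the lemma its expectation
drops by at most $2\eta+2\eta^2|O|$ per round.} The left side telescopes to
$\E[\log\pi_{T+1}(b^*)]-\log\pi_1(b^*)\le\log|B|$. Divide by $\eta$ and maximize
over $b^*$.
\end{proof}

\begin{example}[Unit-demand auctions \cite{FPS18}]
A bidder who can receive at most one of $K$ items faces $K+1$ outcomes, so her
regret is at most $2\sqrt{2(K+1)T\log|B|}$. The case $K=1$ is the setting of
Section~\ref{sec:auctions}, where the bound reads $4\sqrt{T\log|B|}$.
\end{example}

\section{Further Extensions}

We now recover two variants of the theorem that~\cite{FPS18} establishes with
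separate moment calculations.

\subsection{Win-Only Feedback}

Here $O=\{\mathrm{win},\mathrm{lose}\}$ and $r_t(\cdot,\mathrm{lose})=0$. The
win-only algorithm of~\cite{FPS18} is Algorithm~\ref{alg:winexp} with a slightly
larger step size.

\begin{corollary}[{\cite[Theorem 3.2]{FPS18}}]
Under win-only feedback, the step size $\eta=\sqrt{\frac{2\log|B|}{5T}}$ gives
$R(T)\le\sqrt{10\,T\log|B|}\le4\sqrt{T\log|B|}$.
\end{corollary}

\begin{proof}
For $o=\mathrm{lose}$ we have $1-r=1$, so both $2$'s in~\eqref{eq:facts} become
$1$, and $4s$ in~\eqref{eq:stable} becomes $s$. The error
in~\eqref{eq:derivative} is then $5s$, which integrates to $\frac52\eta^2$.
Telescoping gives $R(T)\le\frac1\eta\log|B|+\frac52\eta T$, and we substitute the
value of $\eta$.
\end{proof}

\subsection{Batch Rewards and Sponsored Search}

In sponsored search, a bid stays in force for many auctions before it is revised.
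Accordingly, let the adversary's choices for round $t$ consist of $x_t$, a finite
nonempty set $I_t$ of contests, and rewards $r_\tau(b,o)\in[-1,1]$ for each
$\tau\in I_t$. Each contest has its own outcome $o_\tau\sim x_t(b_t,\cdot)$. The
utility and the estimate are averages over the contests:
\[
u_t(b)=\frac1{|I_t|}\sum_{\tau\in I_t}\sum_o r_\tau(b,o)\,x_t(b,o),
\qquad
\tilde u_t(b)=\frac1{|I_t|}\sum_{\tau\in I_t}
\frac{(r_\tau(b,o_\tau)-1)\,x_t(b,o_\tau)}{q_t(o_\tau)}.
\]
Grouping the contests by outcome turns the second expression into the batch
estimate of~\cite{FPS18}.

\begin{corollary}[{\cite[Section 4.1]{FPS18}}]
With this estimate, the bounds of Theorem~\ref{thm:main} hold for batch rewards.
\end{corollary}

\begin{proof}
Let $\pi^\tau$ be the result of updating $\pi_t$ with contest $\tau$ alone. Then
$\pi_{t+1}$ is proportional to $\prod_\tau(\pi^\tau)^{1/|I_t|}$, which has total
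mass at most $1$ by the AM--GM inequality. Therefore
\[
\log\pi_{t+1}(b^*)\ge\frac1{|I_t|}\sum_{\tau\in I_t}\log\pi^\tau(b^*).
\]
Each $o_\tau$ has conditional law $q_t$, so Lemma~\ref{lem:step} applies to
$\pi^\tau$ with rewards $r_\tau$. Averaging over $\tau$ gives the inequality of the
lemma for $\pi_{t+1}$ and $u_t$, which telescopes as before.
\end{proof}

\section{Conclusion}

The dependence of \winexp{} on the number of outcomes comes from one cancellation.
As the step size $s$ grows, an outcome of probability $q$ can remove at most a
fraction $2s/q$ of any action's probability. That outcome accounts for at most
$2q$ of the learner's expected loss, so the product is at most $4s$, however rare
the outcome is. We have not revisited the results of~\cite{FPS18} on continuous
bids, switching regret or feedback graphs. With a feedback graph, one update mixes
the losses of several outcomes, and it would be interesting to find an equally
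direct argument there.

\begin{thebibliography}{99}

\bibitem{ACFS02}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
\emph{SIAM Journal on Computing}, 32(1):48--77, 2002.

\bibitem{BC12}
S.~Bubeck and N.~Cesa-Bianchi.
Regret analysis of stochastic and nonstochastic multi-armed bandit problems.
\emph{Foundations and Trends in Machine Learning}, 5(1):1--122, 2012.

\bibitem{ECMR24}
K.~Eldowa, N.~Cesa-Bianchi, A.~M. Metelli, and M.~Restelli.
Information capacity regret bounds for bandits with mediator feedback.
arXiv:2402.10282, 2024.

\bibitem{FPS18}
Z.~Feng, C.~Podimata, and V.~Syrgkanis.
Learning to bid without knowing your value.
In \emph{ACM Conference on Economics and Computation}, 2018. arXiv:1711.01333.

\bibitem{FS99}
Y.~Freund and R.~E. Schapire.
Adaptive game playing using multiplicative weights.
\emph{Games and Economic Behavior}, 29:79--103, 1999.

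\bibitem{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3):291--307, 2005.

\bibitem{KL11}
N.~Karampatziakis and J.~Langford.
Online importance weight aware updates.
In \emph{Uncertainty in Artificial Intelligence}, 2011. arXiv:1011.1576.

\bibitem{KM17}
J.~Kwon and P.~Mertikopoulos.
A continuous-time approach to online optimization.
\emph{Journal of Dynamics and Games}, 4(2):125--148, 2017. arXiv:1401.6956.

\bibitem{LS20}
T.~Lattimore and C.~Szepesv\'ari.
\emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem{LS20b}
T.~Lattimore and C.~Szepesv\'ari.
Exploration by optimisation in partial monitoring.
In \emph{Conference on Learning Theory}, 2020. arXiv:1907.05772.

\bibitem{NB16}
G.~Neu and G.~Bart\'ok.
Importance weighting without importance weights: An efficient algorithm for
combinatorial semi-bandits.
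\emph{Journal of Machine Learning Research}, 17, 2016.

\bibitem{Sor09}
S.~Sorin.
Exponential weight algorithm in continuous time.
\emph{Mathematical Programming}, 116:513--528, 2009.

\bibitem{WPR16}
J.~Weed, V.~Perchet, and P.~Rigollet.
Online learning in repeated auctions.
In \emph{Conference on Learning Theory}, pages 1562--1583, 2016.

\bibitem{ZZLM26}
M.~Zhang, Y.~Zhang, H.~Luo, and P.~Mineiro.
Near-optimal first-order regret for bandits with feedback graphs.
arXiv:2610.40861, 2026.

\end{thebibliography}

\end{document}
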